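\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title[Congruences from general fibres]{Congruences for rational points pass from general fibres to all fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two smooth varieties over a finite field, proper and dominant over a common base, we prove a dichotomy. Either their fibres over every $\F_q$-point have the same number of points modulo $q$, or this fails on a set of closed points whose density is at least an explicit constant, which is optimal. This replaces the morphism and the hypothesis on Chow groups in a theorem of Fakhruddin and Rajan by a necessary and sufficient condition. We also show that congruences modulo $q^r$ extend across codimension $r$, and we prove a partial analogue over $\Z$.
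\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Call a morphism $y:\Spec(\F)\to Y$, with $\F$ a finite field, a \emph{finite point} of $Y$, and put $q_y=|\F|$. A closed point is regarded as a finite point with $\F$ its residue field. Given $f_i:X_i\to Y$, let $N_i(y)$ be the number of $\F$-points of the fibre $X_{i,y}$. We write $H^j$ for geometric \'etale cohomology with coefficients in $\overline{\Q}_\ell$. Our main theorem determines when $N_1$ and $N_2$ are congruent.

\begin{thm}\label{thm:main}
Let $f_i:X_i\to Y$, $i=1,2$, be proper dominant morphisms of irreducible varieties over a finite field $k$, with $X_i$ smooth and $\dim Y>0$. Let $Z_i$ be the generic fibres, $\tilde b_j(Z_i)$ their reduced Betti numbers, and
\[
B=\sum_{i=1}^2\ \sum_{j=0}^{\dim Z_i}\tilde b_j(Z_i)^2 .
\]
Let $\delta$ be the lower Dirichlet density of the set of closed points $y$ with $N_1(y)\not\equiv N_2(y) \bmod q_y$. The following are equivalent.
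\begin{enumerate}
\item[(a)] $B\delta<1$.
\item[(b)] For every $j$, the Galois modules $H^j(Z_1)$ and $H^j(Z_2)$ have the same non-divisible Jordan--H\"older factors.
\item[(c)] For every $j$ and every finite point $y$, the eigenvalues of Frobenius not divisible by $q_y$ are the same on $H^j(X_{1,y})$ and $H^j(X_{2,y})$.
\item[(d)] $N_1(y)\equiv N_2(y)\bmod q_y$ for every finite point $y$ of $Y$.
\end{enumerate}
\end{thm}

Factors and eigenvalues are counted with multiplicity. A Galois module is \emph{divisible} if, at all closed points $y$ of some dense open set, it is unramified and its Frobenius eigenvalues are $q_y$ times algebraic integers.

Fakhruddin and Rajan \cite[Theorem 1.1]{FR} proved (d) when $Y$ is smooth and there is a dominant $Y$-morphism $X_1\to X_2$ inducing an isomorphism on $CH_0\otimes\Q$ of the generic fibres over a large algebraically closed field. In Theorem \ref{thm:main} there is no map or correspondence between $X_1$ and $X_2$, nothing is assumed about cycles, and $Y$ may be singular. It is enough to count the points of most fibres, each over its own field of definition. Since (a) is also necessary, it follows from any other hypothesis that yields (d). Its constant is optimal: for every $m\geq1$ there is an example with $B=4^m$ and $\delta=1/B$ (Remark \ref{rem:density}).

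For a single family we deduce:

\begin{cor}\label{cor:one}
Let $f:X\to Y$ be a proper dominant morphism of irreducible varieties over $k$, with regular generic fibre and with $Y$ smooth of positive dimension. Suppose that $X_y$ has $1 \bmod q_y$ rational points for all $y$ in a set of closed points of density one. Then $X_y$ has a rational point for every finite point $y$. If $X$ is smooth, the number of these points is $1\bmod q_y$.
\end{cor}

Congruences modulo higher powers of $q_y$ are not controlled by the generic fibre; see \cite{EsRem}, and see \cite{Fa} for results under hypotheses on Chow groups. They do satisfy a purity theorem.

\begin{thm}\label{thm:higher}
Let $f_i:X_i\to Y$, $i=1,2$, be proper morphisms of varieties over $k$ with $X_i$ smooth, and let $r\geq1$ be an integer. Let $T\subset Y$ be a closed subset such that $f_i^{-1}(T)$ has codimension at least $r$ in $X_i$ for $i=1,2$. If
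\[
N_1(y)\equiv N_2(y) \mod q_y^r
\]
for all finite points of $Y\smallsetminus T$, then the same holds for all finite points of $Y$. Moreover, for all $j$ and $y$, the eigenvalues of Frobenius not divisible by $q_y^r$ are the same on $H^j(X_{1,y})$ and $H^j(X_{2,y})$.
\end{thm}

The bound on the codimension is optimal (Remark \ref{rem:sharp}).

Over $\Z$ the problem is to reach the residue characteristics that a dense open subset misses altogether. Here our result is partial. For a smooth projective variety $Z$ over a finitely generated extension of $\Q$, consider the following condition on its de Rham cohomology, with the Hodge filtration $\Fil$ and the Gauss--Manin connection over $\Q$:
\begin{enumerate}
\item[$(*)$] for $j\geq3$, every subspace of $\Fil^1H^j_{dR}(Z)$ stable under the connection restricts to zero on some dense open subset of $Z$.
\end{enumerate}

\begin{thm}\label{thm:arith}
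Let $f_i:X_i\to Y$, $i=1,2$, be proper dominant morphisms of integral separated schemes, flat and of finite type over $\Z$. Assume that the $X_i$ are regular and that the generic fibres are projective and satisfy $(*)$. If $N_1(y)\equiv N_2(y)\bmod q_y$ for all finite points of a dense open subset of $Y$, then the same holds for all finite points of $Y$.
\end{thm}

Condition $(*)$ always holds if $\dim Z\leq2$, as one sees by restricting to an affine open set. It holds in degree $j$ if $H^j(Z,\mc{O})\neq0$ and the connection is irreducible modulo the classes supported on divisors. It therefore holds for the generic member of any Lefschetz pencil of Calabi--Yau or general type hypersurfaces in projective space.

The earlier results known to us give sufficient conditions, in terms of Chow groups \cite{Es03, FR, EsApp}, of coniveau \cite{Es06}, of birational equivalence \cite{CR}, or of the cohomology of the structure sheaf \cite{BER}. The papers \cite{Es06} and \cite{BER} work over a discrete valuation ring, where there are no general fibres to count, and their theorems are not contained in ours.

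\bigskip

The proofs have two parts. The passage from an open set to the whole base uses purity and Deligne's integrality theorem, following Esnault \cite{EsApp, Es06}. It needs divisibility of the eigenvalues of actual sheaves, whereas a congruence gives only divisibility of the traces of a virtual sheaf. The main point is to show that the irreducible constituents cannot cancel one another $p$-adically (Proposition \ref{prop:key}). We deduce this from the solution of Kedlaya's minimal slope conjecture by Tsuzuki \cite{Ts} and D'Addezio \cite{DA}. The closest earlier statement is D'Addezio's multiplicity one theorem for Hecke eigenvalues of minimal slope \cite{DA}. The density bound adapts an argument of Rajan \cite{Ra}. Theorem \ref{thm:arith} also uses the observation, going back to Igusa and developed by Katz \cite{Ka}, that the Hasse--Witt matrix satisfies the Picard--Fuchs equations.

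\section{Divisible sheaves}

\subsection{}
In this section we study divisibility in the Grothendieck group of $\ell$-adic sheaves and show that point counts detect it. Schemes are separated and of finite type over $\Z[1/\ell]$, and $k$ is a finite field of characteristic $p\neq\ell$. We put $\La=\overline{\Q}_\ell$. Sheaves are constructible $\La$-sheaves, complexes are bounded, and Frobenius means geometric Frobenius. Let $G(Y)$ be the Grothendieck group of sheaves on $Y$. A class $\kappa\in G(Y)$ has a trace function $t_\kappa$ on the finite points of $Y$.

\begin{defn}
Let $r\geq0$ be an integer. A sheaf is \emph{$r$-divisible} if at every finite point $y$ its Frobenius eigenvalues are $q_y^r$ times algebraic integers. A complex is $r$-divisible if its cohomology sheaves are. We let $G_r(Y)\subset G(Y)$ be the subgroup generated by the $r$-divisible sheaves.
\end{defn}

The property passes to subquotients and extensions of sheaves, hence to cones, truncations and direct summands of complexes. We use the following results.
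\begin{enumerate}
\item For any morphism $h$, the functor $Rh_!$ preserves $r$-divisibility \cite[XXI, 5.2.2]{SGA7}. The trace function of $Rh_!\La$ counts the points on the fibres of $h$.
\item For a morphism $h$ of varieties over $k$, the functor $Rh_*$ preserves $r$-divisibility. See \cite[XXI, 5.6]{SGA7} under resolution of singularities, and \cite[\S2]{Zh}, applied over $k((t))$, in general.
\item If $i$ is a closed immersion of regular schemes of pure codimension $c$, then $i^!\La=\La(-c)[-2c]$. If $u$ is the inclusion of the complement of a strict normal crossings divisor in a regular scheme, then $R^au_*\La$ is the sum of the sheaves $\La(-a)$ on the $a$-fold intersections of the components (Gabber \cite{Fu}).
\item If $f:X\to Y$ is proper and $X$ is smooth over $k$, then $Rf_*\La$ is pure of weight $0$. For any complex $K$ pure of weight $0$, the simple constituents of ${}^p\!H^n(K)$ are pure of weight $n$. Over $\bar k$, the complex $K$ is the direct sum of the ${}^p\!H^n(K)[-n]$, and each ${}^p\!H^n(K)$ is semisimple \cite[5.1.14, 5.3.1, 5.3.8, 5.4.4, 5.4.5]{BBD}.
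\end{enumerate}

\subsection{}
The first lemma is a form of the purity argument of \cite{Es06}.

\begin{lem}\label{lem:boundary}
Let $h:X\to Y$ be a morphism with $X$ regular.
\begin{enumerate}
\item[(i)] $Rh_*\La$ is $0$-divisible.
\item[(ii)] If $X^0\subset X$ is open with complement of codimension at least $r$, then the cone of $Rh_*\La\to R(h|_{X^0})_*\La$ is $r$-divisible.
\end{enumerate}
\end{lem}

\begin{proof}
We can pass from $X$ to $X^0$ by removing finitely many regular connected subschemes $T_a$, each closed in what remains and of codimension $c_a\geq r$. By (3), the cone in (ii) is an iterated extension of shifts of the complexes $R(h|_{T_a})_*\La(-c_a)$. So (ii) follows from (i) for the $T_a$.

We prove (i) by induction on $\dim X$, and may assume $X$ irreducible. By the previous paragraph, (i) for a regular scheme of this dimension is equivalent to (i) for any dense open subset of it. Embed $X$ as a dense open subset in an integral scheme $\overline X$ proper over $Y$. By \cite[4.1, 8.2]{dJ1} there are an alteration $\pi:\overline X{}'\to\overline X$ with $\overline X{}'$ regular, and a strict normal crossings divisor in $\overline X{}'$ whose complement $X'$ maps into $X$. By (3) and (1), assertion (i) holds for $X'$. Choose a dense open $X^0\subset X$ such that $\pi^{-1}(X^0)$ lies in $X'$ and is finite and flat over $X^0$. Then (i) holds for $\pi^{-1}(X^0)$. It holds for $X^0$ because $\La$ is a direct summand of $\pi_*\La$ there, and hence it holds for $X$.
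\end{proof}

\begin{lem}\label{lem:degrees}
Let $K_1,K_2$ be complexes pure of weight $0$ on a variety $Y$ over $k$. If $[K_1]-[K_2]\in G_r(Y)$, then $[\mc{H}^j(K_1)]-[\mc{H}^j(K_2)]\in G_r(Y)$ for all $j$.
\end{lem}

\begin{proof}
The group $G_r(Y)$ is generated by classes $[u_!L]$, where $u:V\to Y$ is the inclusion of a smooth irreducible locally closed subvariety and $L$ is an irreducible $r$-divisible lisse sheaf on $V$. The simple perverse sheaf $P=u_{!*}(L[\dim V])$ is obtained from $L$ by shifts, direct images and truncations \cite[2.1.11]{BBD}, so it is $r$-divisible by (2). The class $[P]-(-1)^{\dim V}[u_!L]$ is that of an $r$-divisible complex with support of smaller dimension. By induction, $G_r(Y)$ is generated by the $r$-divisible simple perverse sheaves.

The simple perverse sheaves form a basis of $G(Y)$. So one that is not $r$-divisible has the same coefficient in $[K_1]$ and $[K_2]$. By (4) it can occur in ${}^p\!H^n(K_i)$ only when $n$ is its weight. It therefore has the same multiplicity in ${}^p\!H^n(K_1)$ and ${}^p\!H^n(K_2)$ for every $n$.

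Now $K_i$ is an iterated extension of the complexes $P[-n]$, where $P$ runs through the constituents of ${}^p\!H^n(K_i)$ with multiplicity. Over $\bar k$ it is their direct sum. Comparing dimensions of stalks shows that all connecting maps in the resulting long exact sequences of cohomology sheaves vanish. Hence
\[
[\mc{H}^j(K_i)]=\sum_n\sum_P[\mc{H}^{j-n}(P)] .
\]
In the difference of the two sums, the terms with $P$ not $r$-divisible cancel.
\end{proof}

\subsection{}
We next list what we need about $F$-isocrystals on a smooth connected variety $U$ over $k$. A convenient reference is \cite{Ke}. Coefficients are in $\Qp$ unless stated otherwise, and $v$ is the valuation with $v(p)=1$. An $F$-isocrystal $M$ has a trace function $t_M$. Its slopes at $y$ are the numbers $v(\alpha)/v(q_y)$, where $\alpha$ runs through the Frobenius eigenvalues at $y$.
\begin{enumerate}
\setcounter{enumi}{4}
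\item Overconvergent $F$-isocrystals form a full subcategory of the convergent ones, and irreducible overconvergent ones stay irreducible on dense open subsets. Slopes are constant on a dense open subset. If $M\neq0$ has constant slopes, it has a slope filtration in the convergent category; we denote by $M^{\min}$ the first step, which is the part of smallest slope. Convergent $F$-isocrystals with all slopes $0$ are equivalent to continuous $\Qp$-representations of $\pi_1(U)$, compatibly with traces of Frobenius. See \cite{Ke} for these results and their sources.
\item Fix an isomorphism $\iota:\La\to\Qp$. Every irreducible overconvergent $F$-isocrystal $M$ has a \emph{companion}, an irreducible lisse Weil sheaf $L$ of the same rank with $\iota t_L=t_M$ \cite{AE, Ke}. (One reduces to a determinant of finite order by a constant twist.) A semisimple lisse Weil sheaf is determined by its trace function \cite{Ke}.
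\item Let $M$ be overconvergent with constant slopes and let $M'\neq0$ be a convergent subobject. The smallest overconvergent subobject $M''$ containing $M'$ satisfies $(M'')^{\min}=(M')^{\min}$ \cite[Theorem 1.2.2]{DA}. The case of coefficients in a finite extension $E$ of $\Q_p$ follows from the case of $\Q_p$, since by minimality $M''$ is stable under $E^\times$ when $M'$ is.
\item For any morphism of varieties $h:W\to U$, the function counting the points on the fibres of $h$ is, on a dense open subset, a $\Z$-linear combination of trace functions of overconvergent $F$-isocrystals.
\end{enumerate}
For (8), we may take $W$ and $U$ affine, by additivity. In the theory of arithmetic $\mc{D}$-modules, $h_!$ of the unit object is an overholonomic $F$-complex whose formation commutes with base change \cite[\S1.1]{Ab}. Its trace function is the counting function, by the trace formula \cite[Appendix]{Ab}. On a dense open subset its cohomology objects are overconvergent $F$-isocrystals \cite{Ca}.

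The next lemma is a variant, for virtual characters, of the estimate in \cite{Ra}.

\begin{lem}\label{lem:measure}
Let $\rho_1,\dots,\rho_n$, $n\geq1$, be pairwise non-isomorphic irreducible continuous $\Qp$-representations of a profinite group $\Gamma$, of dimensions $d_a$. Let $\chi=\sum m_a\Tr\rho_a$ with nonzero integers $m_a$. Then the set where $\chi\neq0$ has Haar measure at least $1/\sum d_a^2$.
\end{lem}

\begin{proof}
Replace $\Gamma$ by its image under $\bigoplus\rho_a$, a compact $p$-adic Lie group. Its Zariski closure $\mathbf G$ is reductive, possibly disconnected. The components of $\mathbf G$ meet $\Gamma$ in sets of equal measure, and a nonempty open subset of such a set is Zariski dense in its component. So on each of these sets the analytic function $\chi$ vanishes either identically or on a set of measure zero. The measure to be estimated is thus the proportion $\beta$ of components of $\mathbf G$ on which $\chi$ is not identically zero.

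Identify $\Qp$ with $\C$ and integrate over a maximal compact subgroup of $\mathbf G(\C)$. This subgroup is Zariski dense, so the $\rho_a$ remain irreducible and distinct on it. Therefore
\[
\sum m_a^2=\int|\chi|^2\leq\beta\Big(\sum|m_a|d_a\Big)^2\leq\beta\sum m_a^2\sum d_a^2 . \qedhere
\]
\end{proof}

\subsection{}
We can now pass from congruences to divisibility of sheaves.

\begin{prop}\label{prop:key}
Let $h_i:W_i\to S$, $i=1,2$, be morphisms of varieties over $k$ with $S$ irreducible, and let $\kappa=[Rh_{1!}\La]-[Rh_{2!}\La]$. On a smooth dense open $U\subset S$ write $\kappa|_U=\sum m_a[L_a]$, with $m_a\neq0$ and the $L_a$ pairwise non-isomorphic irreducible lisse sheaves. Let $J$ be the set of $a$ such that $L_a$ is not $r$-divisible on any dense open subset, and suppose that $J\neq\emptyset$.

Then $t_\kappa(y)\not\equiv0\bmod q_y^r$ for some finite point $y$ of $S$. If $\dim S>0$, the closed points with this property have lower Dirichlet density at least $1/\sum_{a\in J}(\rk L_a)^2$.
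\end{prop}

\begin{proof}
First let $S=\Spec(\F_q)$. The $L_a$ are given by distinct nonzero eigenvalues $\alpha_a$. Suppose $\sum m_a(\alpha_a/q^r)^n$ were an integer for all $n\geq1$. Inverting a Vandermonde matrix shows that the powers of each $\alpha_a/q^r$ would have bounded denominators. Then $\alpha_a/q^r$ would be an algebraic integer for all $a$, contrary to $J\neq\emptyset$.

Now let $\dim S>0$. By (8) and (5) we may shrink $U$ so that $t_\kappa$ is a $\Z$-linear combination of trace functions of irreducible overconvergent $F$-isocrystals with constant slopes. The eigenvalues of the $L_a$ are algebraic integers by (1). Since $J\neq\emptyset$, we can choose $\iota:\La\to\Qp$ such that $v(\iota\alpha)<r\,v(q_y)$ for some eigenvalue $\alpha$ of some $L_a$ at some closed point $y\in U$.

Replace each of the isocrystals by its companion. This gives a second expression for $t_\kappa$ in terms of irreducible Weil sheaves, and by the last assertion of (6) every $L_a$ occurs in it. Thus $L_a$ is the companion of an irreducible overconvergent $M_a$ with constant slopes. The $M_a$ are pairwise non-isomorphic, and $t_\kappa=\sum m_at_{M_a}$.

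Let $s$ be the smallest slope occurring in any $M_a$, and let $I$ be the set of $a$ such that $s$ is a slope of $M_a$. By the choice of $\iota$ we have $s<r$, so $I\subset J$. The overconvergent subobjects of $\bigoplus_{a\in I}M_a$ are its partial sums. By (7), the convergent subobjects of $\bigoplus_{a\in I}M_a^{\min}$ are then also its partial sums. This means that the $M_a^{\min}$, $a\in I$, are irreducible and pairwise non-isomorphic.

Choose $c\in\Qp$ with $v(c)=s$. After the constant twist by $c^{-1}$, these isocrystals have slope $0$. So they correspond to pairwise non-isomorphic irreducible representations $\rho_a$ of $\pi_1(U)$, with $\dim\rho_a\leq\rk L_a$. Put $\chi=\sum_{a\in I}m_a\Tr\rho_a$. Choose $0<\epsilon\leq r-s$ such that no $M_a$ has a slope strictly between $s$ and $s+\epsilon$. For a closed point $y\in U$ with $q_y=p^n$ we then have
\[
t_\kappa(y)=c^n\big(\chi(\mathrm{Frob}_y)+e(y)\big),\qquad v(e(y))\geq\epsilon n .
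\]
Fix $b>0$. If $v(\chi(\mathrm{Frob}_y))\leq b$ and $n>b/\epsilon$, then $v(t_\kappa(y))\leq sn+b<rn$, so $q_y^r$ does not divide $t_\kappa(y)$. The condition on $n$ excludes only finitely many points. The set $\{g:v(\chi(g))\leq b\}$ is open, closed and stable under conjugation. By Chebotarev's theorem \cite[Theorem 7]{Se}, the points whose Frobenius lies in it have density equal to its measure. As $b\to\infty$ this tends to the measure of $\{\chi\neq0\}$, and Lemma \ref{lem:measure} completes the proof.
\end{proof}

\section{Proofs of the main results}

In the situation of each of the three theorems put
\[
\kappa=[Rf_{1*}\La]-[Rf_{2*}\La],
\]
so that $t_\kappa=N_1-N_2$. Let $u:V\to Y$ be an open immersion such that $f_i^{-1}(Y\smallsetminus V)$ has codimension at least $r$ for $i=1,2$. Lemma \ref{lem:boundary}(ii) gives
\begin{equation}\label{eq:boundary}\tag{A}
\kappa-Ru_*(\kappa|_V)\in G_r(Y).
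\end{equation}
Over a finite field, combining this with (2), (4) and Lemma \ref{lem:degrees} gives
\begin{equation}\label{eq:extend}\tag{B}
\kappa|_V\in G_r(V)\ \Longrightarrow\ [R^jf_{1*}\La]-[R^jf_{2*}\La]\in G_r(Y)\ \text{ for all }j.
\end{equation}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the auxiliary statement
\begin{enumerate}
\item[(e)] $\kappa|_V\in G_1(V)$ for some dense open $V\subset Y$.
\end{enumerate}
Clearly (b) implies (e). Since the $X_i$ are irreducible and dominate $Y$, the implication \eqref{eq:extend} applies with $r=1$ to any dense open $V$. Taking stalks at the generic point and at finite points, we see that (e) implies (b) and (c). The trace formula shows that (c) implies (d), and (d) gives $\delta=0$, hence (a).

It remains to show that $B\delta\geq1$ if (e) fails. In that case the set $J$ of Proposition \ref{prop:key}, for $S=Y$ and $r=1$, is not empty. So it suffices to prove that $\sum_{a\in J}(\rk L_a)^2\leq B$.

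Let $X^0\subset X_i$ be a dense affine open subset. Its generic fibre is affine, so $R^j(f_i|_{X^0})_*\La$ vanishes at the generic point for $j>\dim Z_i$. By Lemma \ref{lem:boundary}(ii), $H^j(Z_i)$ is divisible for these $j$. Also, the summands of constant functions in $H^0(Z_1)$ and $H^0(Z_2)$ cancel in $\kappa$. Each $L_a$ with $a\in J$ is therefore a Jordan--H\"older factor of the reduced cohomology of some $Z_i$ in some degree $j\leq\dim Z_i$. As the $L_a$ are distinct, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $V=Y\smallsetminus T$. By proper base change, Proposition \ref{prop:key} applies to the restriction of $\kappa$ to any irreducible subvariety $S\subset V$. The hypothesis forces $J=\emptyset$, so $\kappa$ restricts to an element of $G_r$ on a dense open subset of $S$. By noetherian induction $V$ is a finite disjoint union of locally closed subsets on which this holds. Since $\kappa|_V$ is the sum of the extensions by zero of these restrictions, $\kappa|_V\in G_r(V)$. Now apply \eqref{eq:extend}, take stalks at $y$, and use the trace formula.
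\end{proof}

\begin{rem}\label{rem:density}
The constant in Theorem \ref{thm:main}(a) is attained. Let $Q=2^m$ and $k=\F_{Q^2}$. Over a dense open subset $Y$ of the $t$-line, let $X_1$ be the smooth projective family of curves with affine equation
\[
z^2+z=x^{Q+1}+tx ,
\]
and let $X_2=Y$. The genus is $Q/2$, so $B=Q^2=|k|$. For a closed point $t$ with residue field $\F$ we have
\[
N_1(t)=|\F|+1+\Sigma(t),\qquad \Sigma(t)=\sum_{x\in\F}(-1)^{\Tr_{\F/\F_2}(x^{Q+1}+tx)} .
\]
The bilinear form attached to the quadratic form $\Tr_{\F/\F_2}(x^{Q+1})$ has radical $k$. The quadratic form vanishes on $k$, since $w^{Q+1}\in\F_Q$ for $w\in k$ and $[\F:\F_Q]$ is even. Hence
\[
\Sigma(t)^2=|\F|\sum_{w\in k}(-1)^{\Tr_{\F/\F_2}(tw)} ,
\]
which is $|\F|\,|k|$ if $\Tr_{\F/k}(t)=0$ and is $0$ otherwise. So for $\F\neq k$ the congruence fails exactly when $\Tr_{\F/k}(t)=0$, and $\delta=1/|k|=1/B$.
\end{rem}

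\begin{rem}\label{rem:sharp}
Codimension $r$ does not suffice for congruences modulo $q_y^{r+1}$. Let $Y$ be the variety of $r\times(r+1)$ matrices of rank at most one. Let $X_1$ and $X_2$ parametrise such a matrix together with a line containing its columns, respectively its rows. They are smooth of dimension $2r$ and isomorphic to $Y$ away from $0$. The fibres over $0$ are $\mathbb P^{r-1}$ and $\mathbb P^r$, whose point counts differ by $q_y^r$.

The modulus $q_y$ cannot be replaced by $p$. Over $\F_2$, consider the elliptic curves $z^2+txz+z=x^3$, $t^3\neq1$. They are ordinary except at $t=0$. So their point counts agree modulo $2$ with those of a constant ordinary curve everywhere except at $t=0$.
\end{rem}

\subsection{}
\begin{proof}[Proof of Corollary \ref{cor:one}]
If $X$ is smooth, take $X_1=X$ and $X_2=Y$ in Theorem \ref{thm:main}.

For the general case, note that smoothness of the $X_i$ was used only through Lemma \ref{lem:boundary} and the purity of $Rf_{i*}\La$. If $\pi$ is the quotient map of a smooth variety by a finite group, then $\La$ is a direct summand of $\pi_*\La$, so both statements hold for the quotient. Thus Theorem \ref{thm:main} holds when the $X_i$ are such quotients.

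By \cite[5.15]{dJ2} there is an irreducible quotient $X'$ of this kind with a proper dominant morphism $X'\to X$ which is generically finite and purely inseparable. Let $V\subset Y$ be a dense open subset such that $X_V$ is smooth over $k$. Apply the theorem to $X'_V$ and $X_V$ over the base $X_V$. It shows that every fibre of $X'_V\to X_V$ over an $\F$-point has $1\bmod|\F|$ points. Summing, $X'_y$ and $X_y$ have congruent point counts for every finite point $y$ of $V$. A second application, to $X'$ and $Y$ over $Y$, shows that every $X'_y$ has $1\bmod q_y$ points. The image of one of these is a rational point of $X_y$.
\end{proof}

\subsection{}
We turn to Theorem \ref{thm:arith}. To prove the congruence at a given finite point, choose $\ell$ different from its characteristic and replace $Y$ by $Y[1/\ell]$.

Let $u:U\to Y$ be the inclusion of a dense open subset smooth over $\Z$. Call a lisse sheaf $L$ on $U$ \emph{negligible} if it is a direct summand of $R^nh_*\La(-1)$ for some $n$ and some smooth projective morphism $h$ to $U$. By Deligne's theorem \cite{De1}, $Rh_*\La$ is the direct sum of its shifted cohomology sheaves. So $Ru_*L$ is a direct summand of $R(uh)_*\La(-1)[n]$, and it is $1$-divisible by Lemma \ref{lem:boundary}(i).

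\begin{lem}\label{lem:unit}
Let $f:X\to Y$ be one of the $f_i$ and let $j\geq3$. For $U$ small enough, $H=R^jf_*\La|_U$ is lisse and has a negligible subsheaf $C$ with the following property. For every prime $p$ and every connected component $S$ of $U\otimes\F_p$, no Jordan--H\"older factor of $(H/C)|_S$ is divisible.
\end{lem}

\begin{proof}
Let $Z$ be the generic fibre, which is smooth; we may assume $j\leq2\dim Z$. By \cite[8.2.8]{De2}, the classes in $H^j_{dR}(Z)$ that vanish on a dense open subset form the image of the Gysin map of a morphism $\gamma:D\to Z$, with $D$ smooth and projective of pure dimension $\dim Z-1$. Choose $U=\Spec(A)$ such that $X_U\to U$ is smooth and projective and $\gamma$ extends to a smooth projective model $h:\mc{D}\to U$ of $D$.

Let $C$ be the image of $\gamma_*:R^{j-2}h_*\La(-1)\to H$. On a complex fibre, the kernel of $\gamma_*$ comes from a sub-Hodge structure. The polarisation defined by a relatively ample line bundle is therefore nondegenerate on this kernel. It is also $\pi_1(U)$-equivariant up to a Tate twist. So the orthogonal complement of the kernel is a direct summand mapping isomorphically onto $C$, and $C$ is negligible.

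Let $\mc{V}=H^j_{dR}(X_U/U)$ and let $\mc{T}$ be its quotient by the image of $\gamma_*$, with the induced connection $\nabla$ and filtration. Then $\rk\mc{V}-\rk\mc{T}=\rk C$. Shrink $U$ so that the primes $p\leq2\dim Z+1$ are invertible, and so that the Hodge cohomology of $X_U$ and $\mc{D}$ and the graded pieces of $\mc{T}$ are free over $A$.

By $(*)$, at the generic point of $U$ the subspace $\Fil^1\mc{T}$ contains no nonzero $\nabla$-stable subspace. Equivalently, the dual of $\mc{T}$ is spanned there by the linear forms vanishing on $\Fil^1\mc{T}$ and their iterated derivatives. After shrinking $U$, these span the dual of $\mc{T}$ over $A$, and hence also after reduction to any $S$. Fix $S$ and put $\overline{\mc{T}}=\mc{T}\otimes_Ak(S)$, where $k(S)$ is the function field. We conclude:
\begin{equation}\label{eq:stable}\tag{C}
\Fil^1\overline{\mc{T}}\ \text{ contains no nonzero $\nabla$-stable subspace.}
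\end{equation}

Let $R$ be the completed local ring of $U$ at the generic point of $S$, and choose a lift $\sigma$ of Frobenius to $R$. The crystalline Frobenius $\varphi$ is a horizontal $\sigma$-linear endomorphism of $\mc{V}_R$. It descends to $\mc{T}_R$, since $\varphi\gamma_*=p\gamma_*\varphi$. By strong divisibility \cite[Theorem 6.2]{Fal}, $\varphi(\Fil^a\mc{V}_R)\subset p^a\mc{V}_R$, and the sets $p^{-a}\varphi(\Fil^a\mc{V}_R)$ together generate $\mc{V}_R$. The same then holds for $\mc{T}_R$. So if $(e_\nu)$ is a basis of $\mc{T}_R$ adapted to the filtration, with $e_\nu$ of level $a_\nu$, the elements $p^{-a_\nu}\varphi(e_\nu)$ also form a basis.

It follows that $\varphi(x)\neq0$ for every $x\in\overline{\mc{T}}$ outside $\Fil^1$. Moreover $\nabla\varphi(x)=0$, because $d\sigma$ is divisible by $p$. The line spanned by $\varphi(x)$ is thus $\nabla$-stable, and \eqref{eq:stable} shows that $\varphi(x)\notin\Fil^1$. By iteration, $\varphi^n(x)\neq0$ for all $n$.

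We claim that a subspace $W\subset\mc{T}_R[1/p]$ which is stable under $\varphi$ and $\nabla$ and has only positive slopes is zero. Indeed, the reduction of $W\cap\mc{T}_R$ modulo $p$ is a $\nabla$-stable subspace of $\overline{\mc{T}}$ on which $\varphi$ is nilpotent. It lies in $\Fil^1$ by the previous paragraph, so it is zero by \eqref{eq:stable}.

The $j$-th relative crystalline cohomology of $X_S\to S$ defines an overconvergent $F$-isocrystal $M$ with coefficients in $\Q_p$ \cite{La}, whose value on $R$ is $\mc{V}_R[1/p]$. It has the same trace function as $H|_S$ \cite{KM}, so it is pure. It is therefore semisimple when its Frobenius structure is forgotten \cite[Theorem 4.3.1]{AC}.

Consider a subquotient of $M$ which is an extension of two non-isomorphic irreducible objects. The obstruction to splitting it lies in the cokernel of $\varphi-1$ on the space of homomorphisms between the underlying isocrystals. This space is finite dimensional over $\Q_p$ and $\varphi-1$ is injective on it, so the extension splits. We may thus reorder a Jordan--H\"older filtration of $M$. This gives a subobject $M^+$ whose factors are exactly those factors of $M$ that have only positive generic slopes. By the claim, $M^+$ maps to zero in $\mc{T}_R[1/p]$, so $\rk M^+\leq\rk C$.

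Over $\Qp$ each factor of $M$ splits into Galois conjugate pieces, which have the same slopes. By (6), the companions of all these pieces are the factors of $H|_S$. A divisible factor corresponds to a piece with generic slopes at least $1$, hence to a piece of $M^+$. The divisible factors of $H|_S$ therefore have total rank at most $\rk C$. As $C|_S$ is $1$-divisible by (1), none of them occurs in $(H/C)|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Choose $U$ so small that the congruence holds on it, the $f_i$ are smooth over it, and Lemma \ref{lem:unit} applies to both $f_i$ in all degrees $j\geq3$. Put $H_i^j=R^jf_{i*}\La|_U$. We show that $[H^j_1]-[H^j_2]$ is a $\Z$-linear combination of negligible sheaves for every $j$. Then $Ru_*(\kappa|_U)\in G_1(Y)$, so $\kappa\in G_1(Y)$ by \eqref{eq:boundary}, and the theorem follows.

For every component $S$ of every $U\otimes\F_p$, the proof of Theorem \ref{thm:higher} with $T=\emptyset$ gives
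\begin{equation}\label{eq:modp}\tag{D}
[H^j_1|_S]-[H^j_2|_S]\in G_1(S).
\end{equation}

Let $j\geq3$ and let $C_i\subset H_i^j$ be given by Lemma \ref{lem:unit}. The $C_i|_S$ are $1$-divisible, and the $(H_i^j/C_i)|_S$ have no divisible factor. So \eqref{eq:modp} shows that these two quotients have the same Jordan--H\"older factors. As $S$ varies, we find that $H_1^j/C_1$ and $H_2^j/C_2$ have the same trace function on $U$. By Chebotarev's theorem they have the same class in $G(U)$, and $[H^j_1]-[H^j_2]=[C_1]-[C_2]$.

Let $j\leq2$ and let $\theta$ be the virtual character of $\pi_1(U)$ attached to $[H_1^j(1)]-[H_2^j(1)]$. By the Weil conjectures its values at Frobenius elements are rational numbers of absolute value at most $\rk H_1^j+\rk H_2^j$. By \eqref{eq:modp} they are integers. Frobenius elements are dense, so the continuous function $\theta$ takes finitely many values and factors through a finite quotient of $\pi_1(U)$. By linear independence of characters, the irreducible representations occurring in $\theta$ have finite image. Each of them is a direct summand of $h_*\La$ for a finite \'etale morphism $h$, so its twist by $\La(-1)$ is negligible.
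\end{proof}

\section{Further questions}

We have not been able to settle the arithmetic case in general.

\begin{ques}
Does Theorem \ref{thm:arith} hold without condition $(*)$?
\end{ques}

Theorem \ref{thm:higher} confines any failure to finitely many residue characteristics: for large $p$ the schemes $X_i\otimes\F_p$ are smooth, and the inverse image of the given open set is dense in them. The difficulty is already present when $Y$ is open in $\Spec(\Z)$, $X_1$ is smooth over $Y$, and $X_2=Y$. A positive answer would then say that if $|X_1(\F)|\not\equiv1\bmod|\F|$ for one finite point of $Y$, the same happens in infinitely many characteristics. This is a statement of the same nature as the conjectures on ordinary reduction. The connection is zero in this case, so the method of Lemma \ref{lem:unit} does not help.

Theorem \ref{thm:main} also gives a precise form to the question of a converse to the theorem of Fakhruddin and Rajan.

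\begin{ques}
Suppose that the conditions of Theorem \ref{thm:main} hold and that the $Z_i$ are smooth. Is there a correspondence from $Z_1$ to $Z_2$ inducing an isomorphism on $CH_0\otimes\Q$ over every extension of $k(Y)$?
\end{ques}

When $Z_1$ is a surface and $Z_2$ is a point, this is a version of Bloch's conjecture.

\end{document}
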